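\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\CR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CZ}{\mathbb{Z}}
\newcommand{\CQ}{\mathbb{Q}}
\newcommand{\RR}{\operatorname{RR}}
\newcommand{\mult}{\operatorname{mult}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[Quantization with degenerate singularities]{Geometric quantization of integrable systems with degenerate singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kostant's model for real quantization can be infinite dimensional when the polarization is singular. We obtain a finite count that is independent of the polarization, in every dimension and without assuming that the singularities are non-degenerate. Consider a real-analytic singular Lagrangian fibration of a closed pre-quantized symplectic manifold, in which all but finitely many fibers contain at least one regular or elliptic point. We attach to each fiber an integer, the index of a Dirac operator built from an arbitrarily small neighborhood of it. Only finitely many of these integers are non-zero, and their sum is the Riemann--Roch number. We compute them for all isotropic fibers of complexity one, and for singularities caused by torus symmetry. In particular, the Riemann--Roch number equals the number of Bohr--Sommerfeld fibers for all analytic almost toric fibrations, and this remains true when Harvey--Lawson singularities are allowed.
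\end{abstract}

\maketitle

\section{Introduction}

A real polarization of a pre-quantized symplectic manifold is expected to give the same quantization as a K\"ahler one. For a regular Lagrangian fibration, \'Sniatycki \cite{Sni} showed that Kostant's cohomology has one dimension for each Bohr--Sommerfeld fiber, and the number of these fibers is indeed the Riemann--Roch number \cite{And,FFY1,HKY}. The count of Bohr--Sommerfeld fibers also gives the right answer for toric manifolds, for the Gelfand--Cetlin system \cite{GuSt}, for locally toric fibrations in dimension four \cite{FFY2}, and for K3 surfaces with 24 nodal fibers \cite{Tyu,Hat}.

For a general singular fibration it is not clear which fibers should be counted, or how. Kostant's cohomology ignores elliptic fibers \cite{Ha} and is infinite dimensional at hyperbolic ones \cite{HaMi}. Miranda, Presas and Solha \cite{MPS} found infinite dimensional contributions at focus-focus fibers too, and asked for a definition that removes them. Mir and Miranda \cite{MirMi} proposed one for non-degenerate singularities. The work closest to ours is that of Fujita, Furuta and Yoshida. In \cite{FFY1} they localize the Riemann--Roch number on the regular Bohr--Sommerfeld fibers and on the connected components of the singular locus. These components usually contain infinitely many fibers. In \cite{FFY2} they localize further when a suitable compatible system of torus fibrations is given.

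In this article we show how to count singular fibers one by one. The fibration is assumed to be real-analytic, and all but finitely many fibers are assumed to contain \emph{one} regular or elliptic point. Nothing is assumed about their other points, or about the remaining fibers. To each fiber $b$ we attach an integer $\mult(b)$, which depends only on the germs of the fibration and of the line bundle $L$ along it. It vanishes for all but finitely many fibers, and
\begin{equation*}
\sum_b\mult(b)=\int_M\e^{\omega}\,\mathrm{Td}(M)
\end{equation*}
(theorem \ref{main}). The left side is therefore independent of the polarization. Like a Milnor number, the multiplicity is conserved when a fiber breaks up under deformation.

We compute the multiplicity in two situations. If the singularities near an isotropic fiber are caused by a torus symmetry, it is $1$ when the fiber is Bohr--Sommerfeld and $0$ otherwise (theorem \ref{symmetric}). This covers analytic almost toric fibrations in all dimensions, with any number of focus-focus components and without the non-splitting condition of \cite{Zu1}. For an isotropic fiber of complexity one, however degenerate, it is given by a genus and finitely many holonomies (theorem \ref{cxone}). For the remaining fibers we obtain an index, but no closed formula. Our count is not the dimension of Kostant's cohomology, and we do not address the conjectures on that cohomology in \cite{MPS}.

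The proof has two parts. First, we show that the action variables which survive near singular fibers separate the points of each stratum of the base (theorem \ref{separation}). Torus actions near analytic singularities of finite type were constructed by Zung \cite{Zu2}, and our statement is a real analogue of the $\delta$-regularity of algebraic integrable systems \cite{ArFe}. Second, we cut the manifold along level sets of these actions. Cutting \cite{Ler} and its use for Riemann--Roch numbers \cite{DGMW,Mei} are classical, and a decomposition of the base into polytopes is suggested, for elliptic singularities, in \cite{HKY}. Here the pieces need not be convex, and we extend the method accordingly.

\section{Main definitions}

\subsection{Singular Lagrangian fibrations}

Throughout, $(M,\omega)$ is a closed real-analytic symplectic manifold of dimension $2m$, and $\imath_{X_a}\omega=-\ud a$.

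\begin{definition}
An analytic singular Lagrangian fibration is a continuous surjection $\mathcal F$ from $M$ to a Hausdorff space that is covered by open sets $V$ with embeddings $\chi:V\to\CR^m$, such that each chart $f=\chi\circ\mathcal F$ is an analytic integrable system. That is, the components of $f$ are analytic, Poisson commute, and have independent differentials on a dense set.
\end{definition}

A \emph{fiber} is a connected component of a level set of $\mathcal F$. The fibers form a compact Hausdorff space $B$, and $F_b\subset M$ is the fiber $b$. A function on an open subset of $B$ is called smooth if its pull-back to $M$ is smooth, and we use the same letter for both. Any two such functions Poisson commute, because they do so on the regular tori. An \emph{orbit} is an orbit of the flows $\Phi_v$, $v\in\CR^m$, where $\Phi_v$ is the time-one map of $v\cdot f$.

If $U$ is a small neighborhood of $F_b$ and $r$ is small compared with $U$, then $U\cap\{|f-f(b)|<r\}$ is a union of fibers, which we call a \emph{tube}. Tubes form a basis of neighborhoods of $b$, and bump functions of $f$ on tubes give smooth partitions of unity on $B$.

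We call a point \emph{elliptic} if it is non-degenerate of Williamson type $(k_e,0,0)$ with $k_e\geq0$. Regular points are thus included. Our standing hypothesis is the following.
\begin{itemize}
\item[(E)] \emph{In each chart, all but finitely many fibers contain an elliptic point.}
\end{itemize}
The remaining fibers are called \emph{exceptional}. Hypothesis (E) holds for systems with non-degenerate singularities, and for fibrations over a manifold that admit a smooth local section through each fiber.

\subsection{Actions and Bohr--Sommerfeld fibers}

Let $(L,\nabla)$ be a Hermitian line bundle with curvature $-2\pi i\omega$, and put $\RR(M,L)=\int_M\e^\omega\,\mathrm{Td}(M)$. A fiber is \emph{Bohr--Sommerfeld} if the holonomy along every piecewise $C^1$ loop in it is trivial. It is \emph{isotropic} if $\omega$ vanishes on every submanifold contained in it.

\begin{definition}
An action is a smooth function $a$ on an open subset of $B$ whose Hamiltonian flow is $1$-periodic, normalized so that the holonomy along its trajectories is $\e^{2\pi ia}$. A point $b\in B$ is integral if $a(b)\in\CZ$ for every action $a$ defined near $b$.
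\end{definition}

The normalization can always be achieved by adding a locally constant function. With it, Kostant's formula lifts the circle action to $L$, and the weight of $L$ at a fixed point is the value of $a$. Every Bohr--Sommerfeld fiber is integral.

\section{A motivating example: surfaces}\label{surf}

Let $M$ be a surface of genus $g\geq1$ and area $n$. Take an analytic function with a non-degenerate minimum, a non-degenerate maximum, and all its other critical points on one level $F$. The complement of $F$ consists of two discs, of areas $a$ and $n-a$. Suppose that $a\notin\CZ$. Then $F$ is not Bohr--Sommerfeld, and the discs contain
\begin{equation*}
(\lfloor a\rfloor+1)+(\lfloor n-a\rfloor+1)=n+1
\end{equation*}
Bohr--Sommerfeld fibers. Since $\RR(M,L)=n+1-g$, the fiber $F$ has to be counted $-g$ times. So multiplicities can be negative, and they are not confined to Bohr--Sommerfeld fibers. In higher dimensions such fibers come in families, and integrality will select finitely many members of each family.

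\section{Preliminary results}

\subsection{Definable sets}

Embed $M$ analytically in a Euclidean space. \emph{Definable} means definable in the o-minimal structure $\CR_{\mathrm{an},\exp}$. We use cell decomposition, stratification, definable choice and Hardt's triviality theorem \cite{DrMi}, Stokes' theorem for subanalytic chains, and two further facts.
\begin{itemize}
\item[(D1)] In a definable family of curves, or of surfaces, in $M$ the lengths, or areas, are bounded \cite{YoCo}. In particular, the points of a connected definable subset of $M$ can be joined inside it by paths of bounded length.
\item[(D2)] The integral of an analytic form on $M$ over a globally subanalytic family of chains is a definable function of the parameter \cite{ClMi}.
\end{itemize}

\subsection{Torus actions}\label{tori}

Let a torus act effectively on a connected symplectic manifold with moment map $J$, and let $F\subset J^{-1}(0)$ be compact and connected. Near each point of $F$ there are coordinates $(\nu,\vartheta,z)$ in which $J=\nu+\pi\sum_j|z_j|^2w_j$, where $\nu$ ranges over a rational subspace and the $w_j$ are rational vectors (see \cite{Sja}). This has three consequences.
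\begin{itemize}
\item[(T1)] Near $F$, the map $J$ is an open map into a rational convex polyhedral cone $Q$ of full dimension.
\item[(T2)] Near $F$, the critical values of $J$ lie in finitely many hyperplanes through $0$.
\item[(T3)] Each point of $F$ has arbitrarily small contractible neighborhoods whose intersection with $J^{-1}(K)$ is connected for every convex set $K$.
\end{itemize}

\subsection{A fixed point formula}

A cut along a non-convex region is, locally over $B$, a signed sum of orbifolds. We need the fixed point formula for such objects.

A \emph{block} over an open set $W\subset B$ is a symplectic orbifold with a compatible metric, a Hermitian orbifold line bundle with a connection of arbitrary curvature, and a proper map to $W$ under which smooth functions pull back to smooth functions. A \emph{cycle} $X$ consists of a finite open cover of $B$ and a finite integer combination of blocks over each member. Near each point of an overlap the two combinations must agree, once isomorphic blocks are identified and empty ones dropped. The support of $X$ is the complement of the set near which the combination is zero. Any further structure, such as a second metric or a torus action over $B$, is understood to be given near the support and respected by the identifications. Reductions and cuts are performed block by block.

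Call a differential form \emph{natural} if it is given on every block, or on its inertia orbifold or fixed locus, and is respected by the identifications. Natural forms are integrated with a partition of unity $\{\rho_j\}$ on $B$. Stokes' theorem holds, since $\int\ud\alpha=-\sum_j\int\ud\rho_j\wedge\alpha=0$. Define $\RR(X)$ as the integral of Kawasaki's index form \cite{Kaw}. By Chern--Weil transgression it does not depend on the metrics and connections. The same holds for the fixed point contributions below.

Let a circle act on $X$ with moment map $\kappa$, and let the action be lifted to the line bundle. At a fixed point, let $w$ be the weight of the line bundle and let $w_j$ be the normal weights, so that $\kappa=\mathrm{const}+\pi\sum w_j|z_j|^2$. These rational numbers take finitely many values near the support. We split the fixed locus into parts $Z$ on which they are constant.

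\begin{lemma}\label{laurent}
The sum $\chi_X(t)=\sum_Z\chi_Z(t)$ of the Atiyah--Bott--Kawasaki contributions is a Laurent polynomial in $t$, and $\chi_X(1)=\RR(X)$. Moreover,
\begin{equation*}
\chi_Z=O\big(t^{\,w+\sum_{w_j<0}|w_j|}\big)\ \text{ as }t\to0,\qquad
\chi_Z=O\big(t^{\,w-\sum_{w_j>0}w_j}\big)\ \text{ as }t\to\infty .
\end{equation*}
In particular, the exponents of $\chi_X$ lie in the convex hull of the weights $w$.
\end{lemma}

\begin{proof}
For $t\in S^1$, let $\chi(t)$ be the integral over the fixed locus of $t$ which, on a closed orbifold, gives the equivariant index at $t$. Then $\chi(1)=\RR(X)$, and $\chi=\chi_X$ at generic $t$. For small $u$, the Berline--Vergne localization formula identifies $\chi(t\e^{iu})$ with the integral over the fixed locus of $t$ of an equivariant characteristic form, which is analytic in $u$ \cite{Ver,Mei}.

That formula holds for cycles. Indeed, let $\beta$ be the metric dual of the generating vector field and $\ud_u$ the equivariant differential. Multiplying the integrand by $\exp(s\,\ud_u\beta)$ changes its top degree part by the differential of a natural form, and the limit of large $s$ is a local computation. Hence $\chi$ is analytic on $S^1$.

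The variable $t$ enters $\chi_Z$ through $t^w\prod_j(1-\zeta_j\e^{-x_j}t^{w_j})^{-1}$, where the $\zeta_j$ are roots of unity and the $x_j$ are Chern roots. So $\chi_Z$ has the stated growth, and it is a rational function of some root $t^{1/n}$ with poles only at $0$, at $\infty$ and on the unit circle. The last cancel in the sum. Thus $\chi_X$ is a Laurent polynomial in $t^{1/n}$ and, being single valued, in $t$.
\end{proof}

The next argument is that of \cite{DGMW}.

\begin{lemma}\label{circle}
Let $c$ be a regular value of $\kappa$. Suppose that a fixed point has $w>0$ exactly when $\kappa>c$, and that every fixed point with $w=0$ has a positive normal weight. Then the constant term of $\chi_X$ is $\RR(X_c)$, where $X_c=\kappa^{-1}(c)/S^1$ carries the quotient line bundle.
\end{lemma}

\begin{proof}
Let $X_-$ be the cut $\{\kappa\leq c\}$, with the line bundle extended with weight $0$ along $X_c$. Its fixed locus consists of that of $X$ below $c$, and of $X_c$, whose normal weight is negative. As $t\to0$, the contributions of $X_c$ and of the fixed points above $c$ tend to $0$. Hence $\chi_X$ and $\chi_{X_-}$ have the same constant term. As $t\to\infty$, the contributions from below $c$ tend to $0$, and that of $X_c$ tends to $\RR(X_c)$.
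\end{proof}

\section{Actions near a singular fiber}

\begin{lemma}\label{torus}
Let $F_b$ contain an elliptic point $p$ with orbit $O\cong T^\ell\times\CR^d$. Then there are $m-d$ actions $J=(J_1,\dots,J_{m-d})$ near $b$ which are analytic functions of $f$, with independent differentials at $f(b)$. They generate an effective action of a torus $T_b$. The trajectories of $J_1,\dots,J_\ell$ in $O$ represent any prescribed basis of $H_1(O;\CZ)$. Every action near $b$ is an integer combination of $1$ and the $J_i$.
\end{lemma}

We call $d$ the \emph{complexity} of the fiber.

\begin{proof}
By the analytic normal form \cite{Vey,MiZu}, there are symplectic coordinates $(x,y,z)$ near $p$ in which $f=g(q)$, where
\begin{equation*}
q=(x_1,\dots,x_{\ell+d},\pi|z_1|^2,\dots,\pi|z_{k_e}|^2)
\end{equation*}
and $g$ is an analytic local diffeomorphism. Replace $f$ by $g^{-1}\circ f$ near $F_b$. Its last $k_e$ components have $1$-periodic flows near $p$.

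Let $\Phi_v(p)=p$. Since $\Phi_v$ preserves $q$ and commutes with its flows, it translates $y$ and rotates the $z_j$ by amounts that are analytic functions of $q$. Since it is symplectic, these amounts are the partial derivatives of an analytic function $G(q)$, and $\partial_xG(0)=0$. So the time-one map of $v\cdot f-G(f)$ is the identity near $p$. Let $v$ run through a basis of the periods of $O$.

We have found $\ell+k_e=m-d$ analytic functions of $f$ with independent differentials. Their time-one maps are analytic on a connected neighborhood of $F_b$ and equal to the identity near $p$, hence on that whole neighborhood. After adding constants they are actions, and their behavior at $p$ shows that the torus acts effectively.

Any other action $a$ is a smooth function of $q$ near $p$. Subtracting an integer combination of $J_1,\dots,J_\ell$ makes $X_a(p)=0$. Subtracting an integer combination of the remaining $J_i$ makes its linearization at $p$ nilpotent. A circle action with this property is trivial, so $a$ has become an integer.
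\end{proof}

\begin{theorem}\label{separation}
Each point of $B$ has a neighborhood $B'$ with closed subsets
\begin{equation*}
\emptyset=B_{-1}\subset B_0\subset\dots\subset B_m=B'
\end{equation*}
such that $B_0$ is finite and, for $j\geq1$ and $b\in B_j\setminus B_{j-1}$, the moment map of $T_b$ is injective on a neighborhood of $b$ in $B_j$. Only finitely many points of $B'$ are integral. In particular, $M$ has finitely many Bohr--Sommerfeld fibers.
\end{theorem}

\begin{proof}
We work in a closed tube. The set $E_k$ of elliptic points with $k_e=k$ is subanalytic, being defined by a semialgebraic condition on the $2$-jet of $f$. It is a submanifold on which $f$ has constant rank, and the components of its intersections with level sets are orbits. By Hardt's theorem, the image of $f$ is a finite union of subanalytic cells over which $f$ is subanalytically trivial, compatibly with the $E_k$. We arrange that the exceptional fibers lie over cells of dimension $0$.

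Fix a cell $C$ of positive dimension and a component of $f^{-1}(C)$. It contains a subanalytic family of elliptic orbits $O_c$, $c\in C$, with a continuous subanalytic family of loops forming a basis of $H_1(O_c;\CZ)$. Their holonomies define a map
\begin{equation*}
A:C\to(\CR/\CZ)^\ell .
\end{equation*}
Up to a constant, $A(c)$ is given by the integrals of $\omega$ over the cylinders swept out by the loops along a subanalytic contraction of $C$. These integrals are bounded by (D1) and definable by (D2). So $A$ is definable. Near each point $c_0\in C$ it agrees modulo $\CZ$ with the actions $(J_1,\dots,J_\ell)$ of lemma \ref{torus}, because a homotopy in $O_{c_0}$ between a loop and a trajectory can be moved to the nearby orbits $O_c$.

We claim that the level sets of $A$ are finite. Otherwise $A$ is constant on a definable embedded $C^1$ arc $c(t)$, $0<t<1$, with $c'(t)\neq0$. Consider the definable $C^1$ manifold $P=\bigcup_tO_{c(t)}$, and the gradient $\nabla t$ of the function $t$ on $P$. There is a value of $t$ for which $|\nabla t|$ is bounded away from $0$ on $O_{c(t)}$. If not, definable choice gives, for each $\eta>0$, a curve $t\mapsto p_\eta(t)\in O_{c(t)}$ along which $|\nabla t|<\eta$. These curves form a definable family and have length at least $1/\eta$, contrary to (D1).

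Fix such a $t$, and put $O=O_{c(t)}$ and $\xi=\nabla t/|\nabla t|^2$. Along $O$, the field $\xi$ is bounded and $\ud f(\xi)=c'(t)$. The bounded $1$-form $\alpha=(\imath_\xi\omega)|_O$ therefore satisfies
\begin{equation}\label{alpha}
\alpha(X_{v\cdot f})=v\cdot c'(t)\qquad(v\in\CR^m).
\end{equation}
So it is translation invariant, hence closed. Its periods on the trajectories of $J_1,\dots,J_\ell$ are the derivatives of these actions along the arc, which vanish. Thus $\alpha=\ud u$, and $u$ is bounded by (D1). But by \eqref{alpha}, $u$ grows linearly along the complete flow of $X_{v\cdot f}$ for $v=c'(t)$. This contradiction proves the claim.

Integral fibers satisfy $A=0$, so they are finite in number. Being definable and finite-to-one, each map $A$ is injective on the members of a finite definable partition of $C$. Stratify the image of $f$ by cells compatible with all these partitions, and let $B_j$ consist of the fibers over the $j$-skeleton. Over each stratum, $B$ is a finite disjoint union of copies of that stratum, and the theorem follows.
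\end{proof}

The following lemma is used only in section \ref{compute}. Let $F_b$ be isotropic, integral and not exceptional, and normalize $f(b)=0$ and $J(b)=0$. The integral of $\omega$ over each subanalytic $2$-chain in $F_b$ is zero. So, on a neighborhood that retracts onto $F_b$, there is a $T_b$-invariant primitive $\theta$ of $\omega$ whose periods on $F_b$ vanish. The connection $\nabla^0=\nabla+2\pi i\theta$ is flat. For an action $a$ defined in part of this neighborhood, let $\bar a$ be the integral of $\theta$ along its trajectories. Then $a-\bar a$ is locally constant, $\e^{2\pi i(a-\bar a)}$ is the holonomy of $\nabla^0$, and $\bar J=J$.

\begin{lemma}\label{periods}
\emph{(i)} For each $b'\neq b$ close to $b$, some action near $b'$ has $\bar a(b')\neq0$.

\emph{(ii)} If $\gamma_c\subset f^{-1}(c)$ is a subanalytic family of loops near $F_b$, then $\int_{\gamma_c}\theta\to0$ as $c\to0$.
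\end{lemma}

\begin{proof}
For (i), apply theorem \ref{separation} to the trivial bundle with connection $\ud-2\pi i\theta$. For (ii), take a subanalytic strong deformation retraction onto $F_b$. Up to sign, $\int_{\gamma_c}\theta$ is the integral of $\omega$ over the cylinder swept out by $\gamma_c$. This cylinder lies within distance $o(1)$ of a curve of bounded length. Its projections to the coordinate planes therefore have area $o(1)$, and their multiplicities are uniformly bounded almost everywhere. So its area tends to $0$.
\end{proof}

\section{Contribution from a singular fiber}

\subsection{Cutting along actions}\label{cutting}

A \emph{wall} is an action $a=q(c-a_0)$, where $a_0$ is an action, $c\in\CQ\setminus\CZ$, and $q$ is a positive integer with $qc\in\CZ$. We call $c$ its \emph{level}. We use each wall on a compact subset of its domain. No wall vanishes at an integral point.

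A finite family of walls is in \emph{general position} if, at each point of $M$, those that vanish there have independent differentials. By Sard's theorem, a new wall can be added to such a family unless its level lies in a compact null set. All families below are chosen in this way, one wall at a time.

Let $H_a$ be the indicator function of $\{a\geq0\}$. A function $\phi:B\to\CZ$ is \emph{admissible} if it is locally of the form
\begin{equation}\label{poly}
\phi=\sum_Ic_I\prod_{a\in I}H_a,\qquad c_I\in\CZ,
\end{equation}
for a finite family of walls in general position. For a set $I$ of walls, the symplectic cut
\begin{equation*}
M_I=\{(p,z)\in M\times\CC^I:\ a(p)=\pi|z_a|^2\text{ for }a\in I\}/(S^1)^I
\end{equation*}
is a pre-quantized orbifold over their common domain \cite{Ler,Mei}. It coincides with $M_{I\setminus a}$ over $\{a>0\}$ and is empty over $\{a<0\}$.

\begin{proposition}\label{cycle}
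With suitable metrics, the combinations $\sum_Ic_IM_I$ form a cycle $X(\phi)$, supported in an arbitrarily small neighborhood of the support of $\phi$. The number $\RR(\phi)=\RR(X(\phi))$ is additive in $\phi$, and $\RR(1)=\RR(M,L)$.
\end{proposition}

\begin{proof}
Choose a metric on $M$ that is invariant under each wall on the set where that wall is used. It is obtained by averaging over one circle at a time, with cut-off functions on $B$. A later averaging preserves the earlier invariances because the flows commute. We can include finitely many further actions in the same way.

Let $g_K$ be the reduced metric on $M_K$. Let $\lambda$ be a cut-off function on $\CR$, equal to $1$ near $0$ and supported in $(-\delta,\delta)$. Give $M_I$ the metric
\begin{equation*}
\sum_{K\subset I}\ \prod_{a\in K}\lambda(a)\prod_{a\in I\setminus K}(1-\lambda(a))\ g_K ,
\end{equation*}
made compatible by polar decomposition. Then $M_I=M_{I\setminus a}$ as blocks over $\{a>\delta\}$.

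Take a finite open cover with an expression \eqref{poly} on each member, and shrink it. Let $b$ lie in two of the shrunken sets. If $\delta$ is small, compactness and general position give a point $b_0$ in both original sets with the following property: the walls with $|a(b)|\leq\delta$ vanish at $b_0$, and the others have the same sign at $b_0$ as at $b$. Replace the latter $H_a$ by their values $0$ or $1$. All sign patterns of the former occur near $b_0$, so the two expressions become the same polynomial. Hence the two combinations of blocks agree near $b$. The same argument gives the assertion about the support. The remaining assertions are clear.
\end{proof}

\begin{lemma}\label{bump}
Each neighborhood of a point $b\in B$ contains the support of an admissible function $\phi$ with values in $\{0,1\}$ and equal to $1$ near $b$, such that $\RR(\phi)$ is the index of a spin$^c$ Dirac operator on a closed orbifold. The levels of its walls may be chosen in open intervals.
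\end{lemma}

\begin{proof}
Let $V$ be a small tube around $b$, inside the set $B'$ of theorem \ref{separation}. A \emph{prism} consists of a tube $W$ and a product $\beta=\prod_aH_a$ over finitely many walls defined near $\overline W$. Its \emph{interior} is the part of $W$ where these walls are positive, and its \emph{side} is $\partial W\cap\{\beta=1\}$. We construct finitely many prisms $(W_\nu,\beta_\nu)$, with $b\notin\overline W_\nu$, whose interiors cover $\partial V$ and all the sides.

Put $K_0=\partial V$. Suppose that the set $K_j$ still to be covered is compact and disjoint from $B_{j-1}\cup\{b\}$. For $b'\in K_j\cap B_j$, choose a tube $W$ around $b'$ whose closure misses $B_{j-1}\cup\{b\}$ and such that the moment map $J$ of $T_{b'}$ is injective on $\overline W\cap B_j$. A small box around $J(b')$ misses $J(\partial W\cap B_j)$, so it defines a prism whose side misses $B_j$. For $j=0$ take instead $\overline W\cap B_0=\{b'\}$ and $\beta=1$. Cover $K_j\cap B_j$ by the interiors of finitely many such prisms; this persists under small changes of the levels. Add their sides to $K_j$ and remove their interiors. The result $K_{j+1}$ is compact and disjoint from $B_j\cup\{b\}$. Finally $K_{m+1}=\emptyset$.

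Now set
\begin{equation*}
\phi=1_V\prod_\nu(1-1_{W_\nu}\beta_\nu).
\end{equation*}
It vanishes near $\partial V$ and near the sides, and elsewhere each factor is locally a polynomial in the $H_a$. So $\phi$ is admissible, and it equals $1$ near $b$.

To obtain a closed orbifold we fold the cycle. Choose smooth functions $\varrho_1,\dots,\varrho_n$ on $B$, one for each prism, such that $\{\varrho_\nu\leq0\}$ lies in the interior of that prism and the sets $\{\varrho_\nu<0\}$ still cover $\partial V$ and the sides. We can take $\varrho_\nu$ to be a function of $f$ on $W_\nu$ and constant outside it. After adding small constants, their zero sets and those of the walls are jointly transverse. Let $\widehat X$ be the set of pairs $(x,s)$, where $s\in\CR^n$, $x$ is a point over $V\cap\bigcap_{s_\nu<0}W_\nu$ of the cut of $M$ along the walls of the prisms with $s_\nu<0$, and
\begin{equation*}
s_\nu^2=\varrho_\nu(x)\quad\text{for all }\nu .
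\end{equation*}
Near $s_\nu=0$ the point $x$ is interior to the $\nu$-th prism, where cutting changes nothing. So $\widehat X$ is locally a regular zero set in some $M_I\times\CR^n$. It is compact because $x$ stays away from $\partial V$ and the sides. It inherits a line bundle and, since its normal bundle is trivialized, a stable complex structure.

The index form of $\widehat X$ is pulled back from the $M_I$, and the sheet on which $\{\nu:s_\nu<0\}=K$ has orientation sign $(-1)^{|K|}$. These sheets are the terms in the expansion of the product defining $\phi$, restricted to $\bigcap_\nu\{\varrho_\nu>0\}$. For small $\delta$ this set contains the support of $X(\phi)$. By Kawasaki's theorem \cite{Kaw}, the index of $\widehat X$ is $\RR(\phi)$.
\end{proof}

\begin{lemma}\label{vanish}
If the support of an admissible function $\phi$ contains no integral point, then $\RR(\phi)=0$.
\end{lemma}

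\begin{proof}
Near each point of the support there is an action with values in $(0,1)$. By lemma \ref{bump}, choose finitely many $\phi_i$, each supported where such an action is defined, so that the sets $\{\phi_i=1\}$ cover the support of $\phi$. Then
\begin{equation*}
\phi=\sum_i\phi\,\phi_i\prod_{j<i}(1-\phi_j).
\end{equation*}
The cycle of each summand carries a circle action whose weights $w$ all lie in $(0,1)$. The Laurent polynomial of lemma \ref{laurent} has its exponents in this interval, so it is zero.
\end{proof}

\subsection{Multiplicities}

\begin{definition}
The multiplicity of $b\in B$ is $\mult(b)=\RR(\phi)$, where $\phi$ is an admissible function that equals $1$ near $b$ and whose support contains no integral point other than, possibly, $b$.
\end{definition}

Such functions exist by theorem \ref{separation} and lemma \ref{bump}. Given two of them, choose a third whose walls are in general position with those of each. Lemma \ref{vanish} shows that all three give the same number.

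\begin{theorem}\label{main}
Let $(M,\omega,L)$ be a closed pre-quantized symplectic manifold with an analytic singular Lagrangian fibration satisfying \emph{(E)}. The multiplicity of each fiber is an integer, which depends only on the germ of $(\omega,\mathcal F,L,\nabla)$ along that fiber. It vanishes outside the finite set of integral fibers, and
\begin{equation*}
\RR(M,L)=\sum_{b\in B}\mult(b).
\end{equation*}
More generally, $\RR(\phi)=\sum_b\phi(b)\mult(b)$ for every admissible $\phi$.
\end{theorem}

\begin{proof}
The first assertions follow from lemmas \ref{bump} and \ref{vanish} and theorem \ref{separation}. An admissible function $\phi$ is constant near each integral point $b$, since no wall vanishes there. Take $\phi_b$ from lemma \ref{bump}, with small disjoint supports. The support of $\phi-\sum_b\phi(b)\phi_b$ contains no integral point, so lemma \ref{vanish} gives the formula for $\RR(\phi)$. Now take $\phi=1$.
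\end{proof}

\begin{proposition}\label{deform}
Let $(\omega_s,f_s)$ be an analytic deformation of $(\omega,f)$ near $F_b$ through integrable systems satisfying \emph{(E)}, with a smooth family of pre-quantum line bundles. Fix a small neighborhood of $F_b$. For small $s$, the multiplicities of the fibers of $f_s$ in it add up to $\mult(b)$.
\end{proposition}

\begin{proof}
The normal form in lemma \ref{torus} can be chosen to depend analytically on $s$ \cite{MiZu}. So the finitely many actions used in lemma \ref{bump} deform with $s$, and so do the tubes and the functions $\varrho_\nu$. The covering and transversality conditions are open. We obtain admissible functions $\phi_s$ and a smooth family of closed orbifolds $\widehat X_s$, so $\RR(\phi_s)$ is constant. Non-integral actions persist, so the integral fibers in the given neighborhood tend to $F_b$ as $s\to0$. Hence $\phi_s=1$ on them, and theorem \ref{main}, whose proof is local on the support of $\phi_s$, gives the result.
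\end{proof}

\section{Computation of multiplicities}\label{compute}

In this section $F_b$ is integral and not exceptional. We write $T=T_b$ and, by lemma \ref{torus}, take $f=(J,h)$ with $h\in\CR^d$ and $f(b)=0$. Choose the basis $e_1,\dots,e_{m-d}$ of the lattice of $T$ so that the cone $Q$ of subsection \ref{tori} contains the positive orthant. We consider rational vectors $\epsilon$ with
\begin{equation*}
0<\epsilon_1\ll\epsilon_2\ll\dots\ll\epsilon_{m-d}\ll1 .
\end{equation*}
Near $F_b$, the reduced space $Y=J^{-1}(\epsilon)/T$ is an orbifold of dimension $2d$. We give it the quotient line bundle $L/T$, whose sections correspond to sections of $L$ of weight zero.

\subsection{Reduction}

A family of walls near $F_b$ is \emph{transverse to $J$} if, at each point of $J^{-1}(0)$, the walls $a\in I$ that vanish there have independent differentials modulo the $\ud J_i$. Equivalently, the stabilizer of that point in $\mathfrak t\oplus\CR^I$ lies in $\mathfrak t$, which is an open condition on the point. By Sard's theorem on the orbit type strata of $J^{-1}(0)$, it again excludes only a compact null set of levels for each new wall.

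\begin{proposition}\label{reduce}
Let $\psi$ be admissible near $J^{-1}(0)$ in a tube around $b$ that contains no other integral point. Suppose that $\psi=1$ near $b$, that its walls are transverse to $J$, and that its support meets $J^{-1}(0)$ in a compact set. Then $\mult(b)$ is the Riemann--Roch number of the cycle obtained by cutting $Y$ according to $\psi$.
\end{proposition}

\begin{proof}
For a small generic box $\Delta$ around $0$, the function $\phi=\psi\cdot1_\Delta(J)$ is admissible and $\mult(b)=\RR(\phi)$. Transversality holds near its support. So near a point where the walls $a\in I$ of $\psi$ vanish there are $T$-invariant functions whose Poisson brackets with these walls form an invertible matrix. Their flows identify $M$ locally with $\{a=0,\ a\in I\}\times\CR^I$, with $J$ independent of the second factor. Hence, by (T1), $J$ is an open map into $Q\cap\Delta$ on each block of $X_0=X(\phi)$.

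Let $X_j$ be the reduction of $X_{j-1}$ by the $j$-th circle at the level $\epsilon_j$. A fixed point of this circle on $X_{j-1}$ comes from a point $p$ of $X_0$ that is fixed by a unique vector $\xi=e_j-\sum_{i<j}r_ie_i$. The weight of the line bundle there is $w=\langle\xi,J(p)\rangle$, so
\begin{equation*}
J_j(p)=w+\sum_{i<j}r_i\epsilon_i .
\end{equation*}
By compactness, the pairs $(\xi,w)$ belong to a finite set that does not depend on $\epsilon$. For our choice of $\epsilon$ it follows that $\epsilon_j$ is a regular value, that $|w|<1$, and that $J_j(p)>\epsilon_j$ exactly when $w>0$.

Suppose that $w=0$. The linear function $\xi$ is positive at the point $(\epsilon_1,\dots,\epsilon_j,0,\dots,0)$ of the convex set $Q\cap\Delta$. Since $J$ is open, $p$ is not a local maximum of $\langle\xi,J\rangle$. So $\xi$ has a positive weight at $p$, and this is also a normal weight on $X_{j-1}$.

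By lemma \ref{laurent}, $\chi_{X_{j-1}}$ is the constant $\RR(X_{j-1})$. By lemma \ref{circle}, this constant is $\RR(X_j)$. The cycle $X_{m-d}$ is the one in the statement.
\end{proof}

\subsection{Singularities caused by symmetry}

\begin{theorem}\label{symmetric}
Let $F_b$ be an isotropic fiber that is not exceptional. Suppose that, near $F_b$, every singular point of $f$ is fixed by a circle in $T_b$. Then $\mult(b)=1$ if $F_b$ is Bohr--Sommerfeld, and $\mult(b)=0$ otherwise.
\end{theorem}

\begin{proof}
If $b$ is not integral there is nothing to prove. Otherwise, by (T2), our vectors $\epsilon$ lie in an open convex cone $\mathfrak c\subset Q$ of regular values of $J$, with $0\notin\mathfrak c$. Put
\begin{equation*}
\Omega_r=\{x\in\mathfrak c\times\CR^d:\ |x|<r\}.
\end{equation*}
For small $r$, the map $f$ on a tube is a proper submersion over the convex set $\Omega_r$. It is therefore a trivial bundle whose fiber is a finite union of tori. Each component of this bundle accumulates on $F_b$. By (T1) and (T3), each point of $F_b$ lies in the closure of exactly one component. As $F_b$ is connected, there is a single torus over each point, and we regard $\Omega_r$ as a subset of $B$.

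Since $T$ acts effectively, it acts freely on these tori. Complete $J$ to action coordinates $(J,y)$ on $\Omega_r$, and write $y=\bar y+y^0$ with $y^0\in\CR^d$ constant. By (T3), each loop in $F_b$ can be pushed into $f^{-1}(\Omega_r)$. Conversely, loops there retract into $F_b$. The holonomy of $\nabla^0$ on the tori is trivial along $T$ and equals $\e^{2\pi iy^0_j}$ along the other generators. Thus
\begin{equation}\label{bs}
F_b\text{ is Bohr--Sommerfeld}\iff y^0\in\CZ^d .
\end{equation}

Consider the local diffeomorphism $\Psi=(J,\bar y):\Omega_r\to\mathfrak c\times\CR^d$. On each cell of a subanalytic trivialization, $\bar y$ is given by periods along subanalytic families of loops. So $\Psi\to0$ at $b$, by lemma \ref{periods}(ii). Near any other point $b'$ of the closure of $\Omega_r$, the function $\bar a$ of lemma \ref{periods}(i) is a fixed integer combination of the components of $\Psi$. So $|\Psi|$ is bounded below outside each neighborhood of $b$. It follows that $\Psi$ is proper over the intersection of $\mathfrak c\times\CR^d$ with a small ball, hence a trivial covering of this convex set. For small $r'$, the connected set $\Omega_{r'}$ lies in one sheet. Therefore $\Psi$ is injective on $\Omega_{r'}$, and for small $\epsilon$ there is a point $b_\epsilon\in\Omega_{r'}$ with $\Psi(b_\epsilon)=(\epsilon,0)$. Moreover $b_\epsilon\to b$.

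Take $\psi$ from lemma \ref{bump}, with walls transverse to $J$ and with very small support. On the slice $J=\epsilon$ it is a compactly supported polyhedral function $\psi_\epsilon$ of $y\in\CR^d$. We have $\psi_\epsilon(y^0)=1$, and the support contains no lattice point other than, possibly, $y^0$.

The actions $y$ generate a $d$-torus acting on the cycle of proposition \ref{reduce}. We make the metrics invariant and apply lemma \ref{laurent} to a generic circle in this torus. Locally each wall is
\begin{equation*}
a=\langle u_a,y\rangle+\langle v_a,J\rangle+k_a ,
\end{equation*}
with integer coefficients taken from a finite set independent of $\epsilon$. The fixed points are the vertices of the blocks with $|I|=d$. Such a vertex contributes the rational generating function of
\begin{equation*}
\{\lambda\in\CZ^d:\ \langle u_a,\lambda\rangle+k_a\geq0\text{ for }a\in I\}.
\end{equation*}
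Since levels are not integers, $\langle u_a,\lambda\rangle+k_a$ is a non-zero integer. Adding $\langle v_a,\epsilon\rangle$ does not change its sign. So these are exactly the lattice points of the cone $\{a\geq0,\ a\in I\}$ in the slice. The cones with $|I|<d$ contain lines, and their generating functions vanish. The fixed point sum is thus the sum of the generating functions of all tangent cones of $\psi_\epsilon$. By Brion's theorem \cite{Bri}, extended linearly from polytopes, it equals $\sum_\lambda\psi_\epsilon(\lambda)t^\lambda$. Hence $\mult(b)=\sum_{\lambda\in\CZ^d}\psi_\epsilon(\lambda)$, and \eqref{bs} finishes the proof.
\end{proof}

In particular, regular and elliptic Bohr--Sommerfeld tori, which have complexity zero, count once.

\subsection{Fibers of complexity one}

Let $F_b$ be isotropic and integral, with $d=1$. For $|\epsilon|\ll r\ll1$, the part $\{|h|\leq r\}$ of $Y$ is a compact oriented $2$-orbifold with boundary. Remove small discs around its cone points to obtain a surface $\Sigma$, and let $\overline\Sigma$ be the closed surface obtained by capping all boundary circles. Since $\bar J=J$, the torus $T$ acts on $L$ by parallel transport for $\nabla^0$. So $\nabla^0$ descends to a flat connection on $\Sigma$. Write its holonomies along the oriented boundary circles as $\e^{2\pi i\alpha_1},\dots,\e^{2\pi i\alpha_n}$, with $0\leq\alpha_j<1$.

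\begin{theorem}\label{cxone}
An isotropic integral fiber of complexity one has multiplicity
\begin{equation*}
\mult(b)=\tfrac12\chi(\overline\Sigma)-\sum_{j=1}^n\alpha_j ,
\end{equation*}
where $\chi(\overline\Sigma)$ is the Euler characteristic.
\end{theorem}

\begin{proof}
Near $b$, the set $\{J=0\}\setminus\{b\}\subset B$ is a finite union of arcs parametrized by $h$, each lying in one stratum of theorem \ref{separation}. As $J$ is constant on such an arc, each of its points has a further independent action. So these fibers have complexity zero, and they are elliptic tori. Along the arc, complete $J$ to a basis $(J,A)$ of the actions, with $A$ increasing in $|h|$. By lemma \ref{periods}(ii), $A$ tends at $b$ to the constant $A^0=A-\bar A$.

On each arc choose a generic rational level $c$ slightly greater than $A^0$. Let $\psi$ be the indicator function of the region around $b$ bounded by the walls $q(c-A)$. Proposition \ref{reduce} applies, and the resulting cycle is a closed orbifold with underlying surface $\overline\Sigma$.

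Its Riemann--Roch number is that of the line bundle $\overline L$ on $\overline\Sigma$ formed by the invariant holomorphic sections of the orbifold line bundle. We may use $\nabla^0$ to define the holomorphic structure. Let $z$ be a coordinate on $\overline\Sigma$ at a cone point or a cut point, and let $\sigma$ be a multivalued flat section. At a cone point of $Y$, the invariant holomorphic sections are the bounded ones, generated by $z^{\alpha_j}\sigma$. At a cut point, they are generated by the sections $z^{A^0-\lambda}\sigma$ of integer weight $\lambda\leq c$ for $A$. Since $\lfloor c\rfloor=\lfloor A^0\rfloor$, the generator is again $z^{\alpha_j}\sigma$. The residue theorem gives $\deg\overline L=-\sum_j\alpha_j$, and the classical Riemann--Roch theorem gives the formula.
\end{proof}

For the fiber $F$ of section \ref{surf} this is $1-g-1=-g$, as expected. For a pair of pants with non-trivial boundary holonomies it is $0$ or $-1$, the values found in \cite{FFY1}.

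\section{Four dimensional examples}

Let $m=2$ and suppose that the fibers are isotropic. By theorem \ref{separation}, only finitely many fibers are exceptional or of complexity two, and this finite set does not depend on $L$. Theorems \ref{symmetric} and \ref{cxone} give the multiplicity of every other fiber.

\subsection{Cuspidal and pinched tori}

For a cuspidal torus, whose singular orbit is parabolic, $\Sigma$ is an annulus. The same is true for a focus-focus fiber with any number of nodes. The two boundary holonomies are inverse to each other, so $\alpha_1+\alpha_2$ is $0$ or $1$. These fibers therefore count once if they are Bohr--Sommerfeld and not at all otherwise. For a focus-focus fiber this replaces the infinite dimensional space of \cite{MPS}, and agrees with the model of \cite{MirMi}.

\subsection{K3 surfaces and the spin-spin system}

By corollary \ref{almosttoric} below, an analytic almost toric fibration of a K3 surface has $\frac12\int\omega^2+2$ Bohr--Sommerfeld fibers. For the volume considered in \cite{MPS} this is $50$, the dimension of the K\"ahler quantization. The number $38$ obtained there counts the interior lattice points of two polygons, and leaves out the $12$ lattice points on the circle along which they are glued. Likewise, every analytic semitoric system on $S^2\times S^2$ with $L$ of bidegree $(2,2)$ has $9$ Bohr--Sommerfeld fibers.

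\section{Higher dimensions}

The \emph{Harvey--Lawson system} on $\CC^k$, $k\geq2$, is
\begin{equation*}
\big(|z_1|^2-|z_2|^2,\ \dots,\ |z_1|^2-|z_k|^2,\ \operatorname{Im}(z_1\cdots z_k)\big).
\end{equation*}
For $k=2$ it is the focus-focus singularity. For $k\geq3$ it is degenerate, and for $k=3$ it is the local model at the positive vertices of the Calabi--Yau fibrations in \cite{Gro}.

\begin{corollary}\label{almosttoric}
Suppose that near each point, in analytic symplectic coordinates and after an analytic change of coordinates in $\CR^m$, the map $f$ is a product of regular, elliptic and Harvey--Lawson systems. Then
\begin{equation*}
\RR(M,L)=\#\{\text{Bohr--Sommerfeld fibers}\}.
\end{equation*}
In particular, this holds for every analytic almost toric fibration of a closed manifold of any dimension.
\end{corollary}

\begin{proof}
The fibers of the models are isotropic and their elliptic points are dense, so no fiber is exceptional. The quadratic components of a model are analytic functions of $f$ with periodic flows near the given point. As in lemma \ref{torus}, these flows are periodic near the whole fiber, so they belong to $T_b$. At a singular point of the model, an elliptic coordinate vanishes or two coordinates of a Harvey--Lawson factor vanish. Such a point is fixed by a circle in $T_b$. Theorems \ref{symmetric} and \ref{main} now apply. Analytic almost toric fibrations have these local models by \cite{Vey,MiZu}.
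\end{proof}

Multiplicities are also multiplicative for products of fibrations without exceptional fibers, since a product of admissible functions gives the product of their cycles. So theorems \ref{symmetric} and \ref{cxone} determine them for all direct products of the fibers treated there. We do not know a closed formula for a general fiber of complexity at least two, nor whether hypothesis (E) can be removed.

\end{document}
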